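# Volumes of knots with lens space surgeries: Berge knots and two-bridge links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the volume of a hyperbolic Berge knot is, up to a universal additive constant, half the volume of the two-bridge link whose double branched cover is its lens space. Without assuming the Berge conjecture, we show that a hyperbolic knot with a lens space surgery has large volume whenever this link does. We also show that the volumes in Berge's families (VII) and (VIII) are asymptotically Gaussian.

## 1. Introduction

Every known lens space surgery on a hyperbolic knot in $S^3$ belongs to Berge's list [Be2] of twelve families. Families (I) and (II) contain no hyperbolic knots. Baker [Ba2] placed families (I)–(VI) and (IX)–(XII) on the minimally twisted five chain link (MT5C), which bounds their volumes. He showed in [Ba1] that the volumes in families (VII) and (VIII) are unbounded. Both results are instances of a single formula.

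Let $\mathfrak b(p,q)$ be the two-bridge link with double branched cover $L(p,q)$. Write $\operatorname{vol}$ for the volume of a link complement, with value $0$ for torus links.

**Theorem 1.** *There is a constant $C$ with the following property. If $K$ is a hyperbolic Berge knot and $L(p,q)$ is the result of its Berge surgery, then*
$$\left|\operatorname{vol}(K)-\tfrac12\operatorname{vol}(\mathfrak b(p,q))\right|\le C.$$

The proof is in §2. Its main step shows that the volumes of two-bridge links and punctured torus bundles are additive, up to a bounded error, under concatenation of continued fractions.

The Berge conjecture would extend Theorem 1 to all hyperbolic knots with lens space surgeries. We prove neither the conjecture nor this extension. In §3 we prove one direction of the extension, in qualitative form.

**Theorem 2.** *For every $A$ there is a $D$ with the following property. If any hyperbolic knot $K\subset S^3$ with $\operatorname{vol}(K)\le A$ has a surgery yielding $L(p,q)$, then $\operatorname{vol}(\mathfrak b(p,q))\le D$.*

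Families (VII) and (VIII) consist of the essential non-peripheral curves on the fibers of the trefoil and the figure eight knot. Write the monodromy as $\varphi=\left(\begin{smallmatrix}0&-1\\1&t\end{smallmatrix}\right)$, with $t=1$ and $t=3$ respectively. Let $K_t(a,b)$ be the curve in the class $(a,b)$. Its lens space has order $|a^2+tab+b^2|$. Up to mirror image, all but finitely many knots in these families occur with $0<a<b$. In §4 we find the distribution of their volumes.

**Theorem 3.** *There are constants $\kappa\in(0.85,3.09)$ and $\sigma>0$ with the following property. Fix $t\in\{1,3\}$, and choose $(a,b)$ uniformly among coprime pairs with $0<a<b$ and $a^2+tab+b^2\le P$. As $P\to\infty$, the knot $K_t(a,b)$ is hyperbolic with probability tending to one, and*
$$\frac{\operatorname{vol}(K_t(a,b))-\kappa\log P}{\sigma\sqrt{\log P}}$$
*converges in distribution to a standard Gaussian.*

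Together the three theorems give the following.

**Corollary.** *Fix $A$. With probability tending to one, the lens space of $K_t(a,b)$ is not a surgery on any hyperbolic knot of volume at most $A$. In particular, it is not a surgery on any hyperbolic knot described on the MT5C.*

Brock [Br] estimated volumes of surface bundles up to multiplicative constants. Guéritaud and Futer [GF] found sharp multiplicative constants for punctured torus bundles and two-bridge links, and we work with their angle structures. We fill cusps using the estimates of Futer, Kalfagianni and Purcell [FKP1, FKP2]. For iterates of a fixed pseudo-Anosov map, Brock and Bromberg [BB] obtained an additive volume estimate. Viaggi [V] proved a law of large numbers for volumes along random walks.

On the probabilistic side, central limit theorems for quasimorphisms appear in [CF, BH, CR]. Those for sums along the Euclidean algorithm appear in [BV, BD]. We prove the version we need directly.

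## 2. Proof of Theorem 1

Throughout this section, $C$ and $O(1)$ denote universal constants and universally bounded quantities.

### 2.1. Conventions

The geodesic between slopes $s\ne s'$ crosses finitely many triangles of the Farey tessellation. Record whether it turns left or right in each triangle other than the first and last. This gives a word $\Omega(s,s')$ in $L$ and $R$.

A *syllable* is a maximal run of equal letters. Let $\operatorname{syl}(\Omega)$ be the number of syllables. It is standard that $\operatorname{syl}\Omega(s,s')$ is bounded by a linear function of the distance from $s$ to $s'$ in the Farey graph.

Let $\Omega=\Omega_1\cdots\Omega_c$. An index $0<i<c$ is a *hinge* if $\Omega_i\ne\Omega_{i+1}$. Take numbers $u_0,\dots,u_c\in[0,\pi/2]$ with $u_0=u_c=0$. Assign to each $0<i<c$ the following three angles, which sum to $\pi$:

$$\begin{array}{llll}
2u_i,& u_{i-1}-2u_i+u_{i+1},&\pi-u_{i-1}-u_{i+1}&\text{at a non-hinge,}\\[2pt]
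2u_i,&\frac\pi2-u_i+u_{i+1}-u_{i-1},&\frac\pi2-u_i-u_{i+1}+u_{i-1}&\text{at a hinge.}
\end{array}$$

Call $u$ *admissible* if all these angles are nonnegative. Equivalently, $u$ is convex at each non-hinge, and each hinge satisfies
$$|u_{i+1}-u_{i-1}|\le \tfrac\pi2-u_i. \tag{1}$$

Let $\mathcal V(u)$ be the total volume of the ideal tetrahedra with these dihedral angles. Let $V(\Omega)$ be the maximum of $\mathcal V$ over admissible $u$. It is unchanged by reversing $\Omega$ or exchanging $L$ and $R$.

If $\Omega$ contains both letters, define $V^\circ(\Omega)$ in the same way, with cyclic indices and no condition at the ends.

We use the main result of [GF], whose parameters are $w_i=\pi/2-u_i$:

- The punctured torus bundle with monodromy $\pm\Omega$, where $R=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $L=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, has volume $V^\circ(\Omega)$.
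- A two-bridge link complement has two tetrahedra for each index, and
$$\operatorname{vol}(\mathfrak b(p,q))=2V(\Omega(\infty,q/p)). \tag{2}$$

Both sides of (2) vanish if the word has at most one syllable.

The volume of an ideal tetrahedron is a concave, nonnegative function of its angles. It is Hölder continuous of exponent $2/3$, and it vanishes when an angle vanishes.

### 2.2. Cutting and splicing words

Call the hinges *nodes*. In the non-cyclic case, call $0$ and $c$ nodes as well. A *segment* is the interval between two consecutive nodes.

**Lemma 4.** *For admissible $u$, the tetrahedra in the interior of a segment have total volume at most $C$.*

*Proof.* Put $\epsilon_i=u_{i-1}-2u_i+u_{i+1}$. The $i$-th tetrahedron has volume at most $C\epsilon_i^{2/3}$.

On the segment, $u$ is convex with values in $[0,\pi/2]$. Hence the sum of $\epsilon_i$ over indices at distance at least $k$ from both ends telescopes to at most $\pi/k$.

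At most $2k$ indices have distance in $[k,2k)$ from the nearer end. By Hölder's inequality they contribute at most $Ck^{1/3}k^{-2/3}$. Sum over $k=1,2,4,\dots$. ∎

Now take $u=\pi/6$ at all hinges and affine on segments. This is admissible, and all angles at hinges are at least $\pi/6$. Together with Lemma 4, this gives
$$C^{-1}(\operatorname{syl}\Omega-1)\le V(\Omega)\le C\operatorname{syl}\Omega. \tag{3}$$

The next lemma flattens an angle structure at a prescribed place, at bounded cost.

**Lemma 5.** *Let $u$ be admissible for a word or a cyclic word, and mark one or two indices. There is an admissible $u'$ that vanishes at the marked indices and their neighbors and satisfies $\mathcal V(u')\ge\mathcal V(u)-C$.*

*Proof.* Let $Z$ be the set of endpoints of segments containing a marked index. For a node $h$, let $d(h)$ be its distance from $Z$, counted in segments. Each value of $d$ is taken at most six times.

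Put $\lambda_h=1-(2/3)^{d(h)}$. Consecutive nodes $h,h'$, in either order, satisfy
$$|\lambda_{h'}-\lambda_h|\le\tfrac12(1-\lambda_h). \tag{4}$$

Consider a segment with ends $h,h'$, named so that $\lambda_h\le\lambda_{h'}$. Let $\alpha$ be the affine function on it equal to $0$ at $h$ and to $u_{h'}$ at $h'$. Define
$$u'=\lambda_hu+(\lambda_{h'}-\lambda_h)\alpha.$$
At every node $k$ this gives $u'_k=\lambda_ku_k$, so the definitions on adjacent segments agree. The sequence $u'$ is convex on segments, takes values in $[0,\pi/2]$, and vanishes where required.

Let $h$ be a hinge. By (4), on both adjacent segments we have
$$|u'_i-\lambda_hu_i|\le\tfrac\pi4(1-\lambda_h).$$
Therefore
$$|u'_{h+1}-u'_{h-1}|\le\lambda_h\left(\tfrac\pi2-u_h\right)+\tfrac\pi2(1-\lambda_h)=\tfrac\pi2-u'_h.$$
So (1) holds, and $u'$ is admissible.

It remains to bound the loss of volume. The angles at a hinge $h$ change by at most $C(1-\lambda_h)$. Its volume therefore changes by at most $C(1-\lambda_h)^{2/3}$.

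On a segment as above, $u'=\lambda_hu+(1-\lambda_h)\tilde u$, where $\tilde u$ is affine with values in $[0,\pi/2]$. The angles given by $\tilde u$ in the interior of the segment are nonnegative. By concavity, each interior tetrahedron keeps at least the fraction $\lambda_h$ of its volume. By Lemma 4, the segment loses at most $C(1-\lambda_h)$.

The total loss is bounded by a geometric series. ∎

**Proposition 6.** *We have $V(\Omega\Omega')=V(\Omega)+V(\Omega')+O(1)$. If $\Omega$ contains both letters, then $V^\circ(\Omega)=V(\Omega)+O(1)$.*

*Proof.* Apply Lemma 5 at both ends of maximizers for $\Omega$ and $\Omega'$. The resulting sequences can be concatenated, or closed up cyclically. This is because three consecutive zeros satisfy the condition at the junction, whether or not it is a hinge. This proves both lower bounds.

Conversely, apply Lemma 5 to a maximizer for $\Omega\Omega'$, or for the cyclic word, at the junction, and then cut there. The discarded tetrahedron is flat. This proves both upper bounds. ∎

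In particular, adding a bounded number of syllables at either end of a word changes $V$ by $O(1)$.

### 2.3. Types (VII) and (VIII), knots on genus one fibers

Let $K$ have slope $s$ on the fiber. The Berge surgery uses the framing given by the fiber, and it compresses the fiber to both sides. The result is $T^2\times I$ with its ends filled along $s$ and $\varphi s$ [Be2]. We may assume that its order $p$ is at least $2$.

Put $\Omega=\Omega(s,\varphi s)$ and $n=\operatorname{syl}\Omega$. By (2), $\operatorname{vol}(\mathfrak b(p,q))=2V(\Omega)$.

**Proposition 7.** *There is a universal $n_0$ such that $K$ is hyperbolic if $n\ge n_0$. Whenever $K$ is hyperbolic, $\operatorname{vol}(K)=V(\Omega)+O(1)$.*

*Proof.* Choose a basis in which $s=\infty$, so that $R$ is a Dehn twist along $K$. Let $M_k$ be the punctured torus bundle with monodromy $\varphi R^k$, and let $Y_k$ be the corresponding open book.

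The manifold $Y_k$ is a filling of $M_k$ along a slope transverse to the fibers. It is also $\pm1/k$ surgery on $K$, measured in the fiber framing.

For large $i$ and $j$, one of $\pm R^i\varphi R^j$ has positive entries. The corresponding positive word records a path of Farey triangles from the edge $(0,\infty)$ to an edge at $R^i\varphi(\infty)$. It therefore has the form $R^{i'}L\,\Omega\,LR^{j'}$. Since $R^i\varphi R^j$ is conjugate to $\varphi R^{i+j}$, Proposition 6 and (3) give, for large $k$,
$$\operatorname{vol}(M_k)=V(\Omega)+O(1)\le C(n+1). \tag{5}$$

We now use two results.

- By [FKP2, Theorem 4.1], if the cyclic monodromy word has $2m$ syllables, then every slope transverse to the fibers has length $\ell\ge\frac{4\sqrt6}{147}m$ on the maximal cusp.
- By [FKP1, Theorem 1.1], filling a slope of length $\ell>2\pi$ gives a hyperbolic manifold with at least the fraction $(1-(2\pi/\ell)^2)^{3/2}$ of the volume.

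Hence for $n\ge n_0$ and large $k$, the manifold $Y_k$ is hyperbolic and
$$0\le\operatorname{vol}(M_k)-\operatorname{vol}(Y_k)\le C/n. \tag{6}$$

A non-hyperbolic knot with a lens space surgery is a torus knot or a cable of one [BL, Wu], and so has no hyperbolic surgery. Thus $K$ is hyperbolic when $n\ge n_0$.

Whenever $K$ is hyperbolic, $\operatorname{vol}(Y_k)\to\operatorname{vol}(K)$ by [Th]. For $n\ge n_0$ the claim follows from (5) and (6). For $n<n_0$, both $V(\Omega)$ and $\operatorname{vol}(K)\le\limsup_k\operatorname{vol}(M_k)$ are bounded. ∎

### 2.4. Types (III)–(VI) and the sporadic knots

We identify a nonzero integer vector with its slope. Two vectors with bounded determinant have bounded Farey distance.

**Lemma 8.** *Let $f,g\in\mathbb Z[x]$, with $xf$ and $g$ coprime in $\mathbb Q[x]$. As $d$ and $e$ range over the integers, the vectors $(d\,f(de),\,g(de))$ stay within bounded Farey distance of $\infty$.*

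*Proof.* If $g$ is constant, the determinant with $(1,0)$ is constant and we are done. Otherwise $f\ne0$, and we induct on $\deg f+\deg g$.

Choose $A,B\in\mathbb Z[x]$ with $\deg A\le\deg f$ and $\deg B<\deg g$ such that $xfB-gA$ is a nonzero constant. This constant is the determinant of our vector with $(A(de),\,e\,B(de))$.

The polynomials $xB$ and $A$ are coprime. Apply the inductive hypothesis to $(B,A)$, exchanging the two coordinates and exchanging $d$ with $e$. ∎

**Proposition 9.** *For the Berge surgeries of types (III)–(VI) and (IX)–(XII), the Farey distance from $\infty$ to $q/p$ is uniformly bounded.*

*Proof.* We use Rasmussen's tabulation of these surgeries, reproduced in [Gr, §1.2]. There $q\equiv-k^2\pmod p$. Type (VI) is included in type (V). Types (XI) and (XII) are obtained from (IX) and (X) by allowing $k<0$. It suffices to bound the distance from $\infty$ to $k^2/p$, or to $p/k^2$.

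For the sporadic types, $k^2/p=11k^2/(2k^2+k+1)$. Apply Lemma 8 with $d=1$ and $e=k$.

For types (III)–(V), we have $p\equiv\pm d\,y\pmod{k^2}$ and $de=z$ for an integer $e$. Here each of $y$ and $z$ is one of $k\pm1$, $2k\pm1$. Express $k$ and $y$ as linear functions of $z$. Modulo integers this gives
$$p/k^2=\pm d\,f(de)/g(de),$$
where $g(x)=(x\pm1)^2$ and $f$ is linear. Since $y=\pm1$ when $k=0$, the polynomials $xf$ and $g$ are coprime. Only finitely many pairs $(f,g)$ occur, and Lemma 8 applies to each. ∎

### 2.5. Summary

Types (I) and (II) are not hyperbolic. For types (VII) and (VIII), the theorem follows from Proposition 7.

For the remaining types, $\operatorname{vol}(K)$ is at most the volume of the MT5C by [Ba2]. Also $\operatorname{vol}(\mathfrak b(p,q))$ is bounded, by Proposition 9, (2) and (3). This proves Theorem 1. ∎

## 3. Proof of Theorem 2

### 3.1. Conventions

In this section $S^3$ counts as a lens space, but $S^1\times S^2$ does not.

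A sequence of slopes on a torus is *tame* if it is bounded in the Farey graph. It is *wild* if it leaves every bounded set. A sequence of lens spaces is *tame* if the Farey distance between the two meridians of a genus one splitting is bounded. We pass to subsequences freely.

### 3.2. Lens space fillings of a fixed manifold

**Lemma 10.** *Let $W$ be a compact connected orientable $3$-manifold bounded by $r$ tori. Suppose that the fillings $Y_n=W(s_1^n,\dots,s_r^n)$ are lens spaces, and that each sequence $(s_i^n)_n$ is tame or wild. Then the following hold on a subsequence.*

1. *If all the sequences are tame, so is $(Y_n)$.*
2. *If $(s_i^n)_n$ is wild, the core of the $i$-th filling is a core of a Heegaard solid torus of $Y_n$, or bounds a disk in $Y_n$.*

*Proof.* If the lemma holds for two manifolds, it holds for their connected sum. Indeed, on a subsequence one summand always fills to $S^3$, where Heegaard cores bound disks.

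By geometrization, we may therefore assume that $W$ is a union of finite volume hyperbolic pieces and Seifert fibered pieces glued along tori. We do not require these tori to be incompressible.

We induct lexicographically on three quantities: the total volume of the hyperbolic pieces, the number of pieces, and $r$. This is legitimate because finite sums of hyperbolic volumes form a well-ordered set [Th]. The case $r=0$ is trivial.

*Constant slopes.* Suppose that some sequence of slopes is constant on a subsequence, and perform that filling.

- If it is on a hyperbolic piece, the simplicial volume of that piece strictly decreases [Th]. Simplicial volume is subadditive along tori, so induction applies to all prime summands of the result.
- If it is a non-fiber slope on a Seifert piece, the fibration extends and $r$ decreases.
- If it is the fiber slope, the piece becomes a connected sum of solid tori and closed manifolds of Heegaard genus at most one. The corresponding summands of the filled $W$ have no more volume, no more pieces, and smaller $r$.

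We may now assume that each sequence has distinct terms. For large $n$, hyperbolic pieces fill to hyperbolic manifolds, and the Seifert fibrations extend. A filling whose core is a regular fiber has slope adjacent to the fiber slope in the Farey graph. So wild sequences produce exceptional fibers.

*One piece.* The piece is Seifert fibered. A Seifert fibration of a lens space has base $S^2$ and at most two exceptional fibers, or has base $\mathbb{RP}^2$ and none.

In the second case no sequence is wild, and $Y_n$ has the form $L(4k,2k\pm1)$. These lens spaces are tame.

In the first case the exceptional fibers are cores of a genus one splitting along a vertical torus. If all the filling slopes are tame, both meridians are at bounded Farey distance from the fiber slope. Both assertions follow.

*Several pieces.* The gluing tori compress in $Y_n$, so some filled piece has compressible boundary. On a subsequence, a fixed Seifert piece $X$ fills to a solid torus $X_n$. Let $m_n$ be its meridian.

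The solid torus $X_n$ has at most one exceptional fiber, and if there is one it is a core. Removing a neighborhood of a core fiber leaves $T^2\times I$. This product identifies the two meridians and the two fiber slopes. Hence $m_n$ is tame if all the filling slopes on $X$ are tame. Otherwise exactly one of them is wild. In that case its core is a core of $X_n$, and $m_n$ is wild.

Delete $X$ and apply the inductive hypothesis, with $m_n$ as the filling slope on the new boundary torus. ∎

### 3.3. Knots of bounded volume

Suppose that Theorem 2 fails. By (2) and (3), there are hyperbolic knots $K_n$ of bounded volume with lens space surgeries $L_n$ such that no subsequence of $(L_n)$ is tame.

By the theorem of Jørgensen and Thurston [Th], we may assume that the exteriors of the $K_n$ converge geometrically to a hyperbolic manifold $N$. They are obtained from $N$ by filling all cusps but one.

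By the $2\pi$ theorem, the meridian and the lens space slope have bounded length on the remaining cusp. So we may assume that they are fixed slopes $\mu$ and $\mu'$. We may also assume that each sequence of filling slopes is tame or wild.

Apply Lemma 10 to $N(\mu')$ and to $N(\mu)$. Since $(L_n)$ has no tame subsequence, some sequence of filling slopes is wild. Let $c_n$ be the core of that filling. Then $c_n$ is unknotted in $S^3$. In $L_n$ it is a Heegaard core or bounds a disk.

Thus $K_n$ lies in the solid torus exterior to $c_n$. For large $n$, its complement in this solid torus is hyperbolic. The surgery turns the solid torus into a solid torus or into a reducible manifold.

By Scharlemann [Sc], the reducible case would force $K_n$ to be cabled in the solid torus, contrary to hyperbolicity. So the result is a solid torus. By the classification of Gabai and Berge [Ga, Be1], the surgery on $K_n\subset S^3$ is a Berge surgery of one of the types (I)–(VI).

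Since $K_n$ is hyperbolic, the type is one of (III)–(VI). Proposition 9 now shows that $(L_n)$ is tame, a contradiction. ∎

## 4. Proof of Theorem 3

### 4.1. Conventions

A function $f$ on finite strings of positive integers is *quasi-additive* if there is a constant $C$ such that
$$|f(xy)-f(x)-f(y)|\le C\qquad\text{and}\qquad|f(a)|\le C(1+\log a)$$
for all strings $x,y$ and all single digits $a$. Constants in this section may depend on $f$.

One example is $\log q_n$, where $q_n$ is the denominator of $[0;a_1,\dots,a_n]$. By Proposition 6, another is
$$v(a_1,\dots,a_n)=V(L^{a_1}R^{a_2}L^{a_3}\cdots).$$
This function vanishes on single digits. Write $v(a/b)$ for its value on the continued fraction of $a/b$.

Let $s=a/b\in(0,1)$. Then $\varphi s=-b/(a+tb)$ is negative, so the Farey path from $s$ to $\varphi s$ crosses the edge $E=(0,\infty)$.

Up to a bounded number of letters, the path from $E$ to $s$ spells the continued fraction of $s$. The path from $E$ to $\varphi s$ is the image under $\varphi$ of the path from the fixed edge $\varphi^{-1}E$ to $s$. So it spells the same word, apart from a bounded number of initial letters. Proposition 6 gives
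$$V(\Omega(s,\varphi s))=2v(a/b)+O(1). \tag{7}$$

Give $(0,1)$ the Gauss measure. The continued fraction digits $a_1,a_2,\dots$ are stationary and exponentially $\psi$-mixing [IK]. That is, for some $\theta<1$,
$$|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|\le C\theta^g\,\mathbb P(A)\mathbb P(B) \tag{8}$$
whenever $A$ depends on $a_1,\dots,a_i$ and $B$ depends on $a_{i+g},a_{i+g+1},\dots$, with $g\ge1$.

Write $f[i,j]=f(a_i,\dots,a_j)$ and $f_n=f[1,n]$. Quasi-additivity gives $\|f_n\|_4\le Cn$. It also gives $\mathbb Ef_n=n\bar f+O(1)$ for some number $\bar f$.

For $\log q_n$ this number is Lévy's constant $\gamma=\pi^2/(12\log2)$. By [GF, Theorem B.1], the volume per syllable of a punctured torus bundle lies between $v_3=1.0149\ldots$ and $v_8=3.6638\ldots$. Hence $v_3\le\bar v\le v_8$. We define
$$\kappa=\bar v/\gamma\in(0.85,3.09).$$

### 4.2. Real numbers

**Lemma 11.** *Let $f$ be quasi-additive. Then $\|f_n-n\bar f\|_2\le C\sqrt n$, and $(f_n-n\bar f)/\sqrt n$ converges in distribution to a Gaussian $\mathcal N(0,\sigma_f^2)$. If $f$ is unbounded on single digits, then $\sigma_f>0$.*

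*Proof.* Subtracting a multiple of the length, assume $\bar f=0$. Put $X_n=f_n-\mathbb Ef_n$.

Let $\mathcal W$ be the quadratic Wasserstein distance, which is the infimum of the $L^2$ distance over all couplings. Let $\oplus$ denote a sum of independent copies. For centered variables, independent couplings give
$$\mathcal W\Big(\bigoplus A_i,\bigoplus B_i\Big)^2\le\sum\mathcal W(A_i,B_i)^2. \tag{9}$$

We claim that
$$\mathcal W(X_{m+n},X_m\oplus X_n)\le C\log(m+n). \tag{10}$$
To see this, delete the last $g=\min(m,\lceil C'\log(m+n)\rceil)$ digits of the first block. This costs $O(g)$ in $L^2$. If $C'$ is large, (8) lets us couple the two remaining blocks with independent copies, with failure probability $O((m+n)^{-4})$. By the $L^4$ bound, failure costs $O(1)$ in $L^2$. Restoring the $g$ digits proves (10).

Fix $M$. Split a string of length $jM$ into $j$ blocks of length $M$ by repeated bisection. At depth $i$ there are at most $2^i$ blocks, each of length at most $2jM/2^i$. By (9) and (10),
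$$\mathcal W(X_{jM},X_M^{\oplus j})\le C\sum_{2^i<j}2^{i/2}\log(2jM/2^i)\le C\sqrt j\,\log(2M).$$
Taking $M=1$ gives the $L^2$ bound.

For general $n$, a remainder of fewer than $M$ digits costs $O(M)$. Put $\sigma_M=\|X_M\|_2/\sqrt M$. The classical central limit theorem gives
$$\limsup_{n\to\infty}\mathcal W\big(X_n/\sqrt n,\ \mathcal N(0,\sigma_M^2)\big)\le C\log(2M)/\sqrt M.$$
So $(\sigma_M)$ is a Cauchy sequence. If $\sigma_f$ is its limit, then $X_n/\sqrt n\to\mathcal N(0,\sigma_f^2)$ in $\mathcal W$.

For positivity, let $\mathcal F_i$ be generated by $a_1,\dots,a_i$, and write
$$f[i+1,n]=\sum_{k=i+1}^n\big(f[k,n]-f[k+1,n]\big).$$
The $k$-th term depends only on $a_k,a_{k+1},\dots$, and its size is at most $C(1+\log a_k)$. By (8), conditioning on $\mathcal F_i$ changes its mean by $O(\theta^{k-i})$. Hence $\mathbb E(f[i+1,n]\mid\mathcal F_i)=O(1)$.

It follows that $\mathbb E(f_n\mid\mathcal F_i)=f_i+O(1)$. So the $i$-th martingale difference of $f_n$ is $f(a_i)+O(1)$. By orthogonality,
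$$\|X_n\|_2^2\ge n\,\mathbb E\big[\max(|f(a_1)|-C,\,0)^2\big].$$
The expectation is positive when $f$ is unbounded on single digits. ∎

From now on let $f_n=v_n-\kappa\log q_n$. Then $\bar f=0$ and $f(a)=-\kappa\log a$, so $\sigma_f>0$.

**Lemma 12.** *Let $x$ be uniform in a fixed interval $J\subset(0,1)$, and put $N=\max\{n:q_n(x)\le Y\}$. As $Y\to\infty$,*
$$\frac{v_N-\kappa\log Y}{\sqrt{\log Y}}\longrightarrow\mathcal N(0,\sigma_f^2/\gamma).$$

*Proof.* The limit law of $f_n/\sqrt n$ persists after conditioning on any cylinder: delete the first $\lfloor\log n\rfloor$ digits and use (8). Approximating the uniform density on $J$ by combinations of cylinders shows that it holds for our $x$. Also, events whose Gauss measure tends to zero have probability tending to zero for $x$.

Put $m=\lfloor\gamma^{-1}\log Y\rfloor$ and $H=\lceil m^{2/3}\rceil$. Apply Chebyshev's inequality and Lemma 11 to $\log q_{m\pm H}$. This gives $|N-m|\le H$ with probability tending to one.

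Every initial part of the window $(m-H,m+H]$ is a concatenation of $O(\log H)$ dyadic blocks, at most one of each length. There are at most $2H/\ell$ dyadic blocks of length $\ell$. So the maximum of $|f|$ over them has $L^2$ norm $O(\sqrt H)$. Hence
$$\Big\|\max_{|n-m|\le H}|f_n-f_m|\Big\|_2=O(\sqrt H\log H)=o(\sqrt m).$$

With probability tending to one, the first $2m$ digits are all at most $m^2$. In that case $\log q_N=\log Y+O(\log m)$. Therefore $v_N=\kappa\log Y+f_m+o(\sqrt m)$ in probability, and the lemma follows. ∎

### 4.3. Rational numbers

**Lemma 13.** *Let $a/b$ be uniform among the reduced fractions in $J$ with $b\le B$. As $B\to\infty$,*
$$\frac{v(a/b)-\kappa\log B}{\sqrt{\log B}}\longrightarrow\mathcal N(0,\sigma_f^2/\gamma).$$

*Proof.* First let $a/b$ range over all reduced fractions in $\mathbb R/\mathbb Z$ with $b\le B$. Their number is comparable to $B^2$. Put $h=B^{-2}\log^4B$. Let $x=a/b+\xi$, where $\xi$ is independent and uniform in $[0,h]$. Let $\rho$ be the density of $x$.

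Write $\mu$ for the Möbius function and $\tau$ for the divisor function. For $n\ge1$, the formula for Ramanujan sums gives
$$\Big|\sum_{a/b}e^{2\pi ina/b}\Big|=\Big|\sum_{d\mid n}d\sum_{e\le B/d}\mu(e)\Big|\le B\,\tau(n).$$
By Parseval's identity and the bound $\sum_{n\le X}\tau(n)^2=O(X\log^3X)$,
$$\|\rho-1\|_2^2\le\frac C{B^2}\sum_{n\ge1}\tau(n)^2\min\big(1,(nh)^{-2}\big)\le\frac{C\log^3B}{B^2h}=\frac C{\log B}.$$
So the law of $x$ tends to the uniform law in total variation. After conditioning on $a/b\in J$, it tends to the uniform law on $J$.

Put $Y=B/\log^3B$. The points within $h$ of a fraction with denominator at most $2Y$ form a set of measure $O(hY^2)=o(1)$. So with probability tending to one, no such fraction lies in $[a/b,x]$.

The endpoints of a cylinder with $q_n\le Y$ are fractions of this kind. Hence $a/b$ and $x$ have the same first $N$ digits, where $N$ is as in Lemma 12. The next convergent of $a/b$ has denominator greater than $Y$.

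Since $b\le B$, only $O(\log(B/Y))$ digits of $a/b$ remain. So $v(a/b)=v_N(x)+O(\log\log B)$. Now apply Lemma 12. ∎

### 4.4. Berge knots

Partition $(0,1)$ into intervals $J$ of length $\eta$. If $y$ is the right endpoint of $J$, put
$$B_J=\sqrt{P/(y^2+ty+1)}.$$
The fractions $a/b\in J$ with $b\le B_J$ satisfy $a^2+tab+b^2\le P$. Taken over all $J$, they make up all but a proportion $O(\eta)+o(1)$ of the pairs in Theorem 3.

We have $\log B_J=\frac12\log P+O(1)$. Apply Lemma 13 on each $J$, and then let $\eta\to0$. This gives
$$\frac{2v(a/b)-\kappa\log P}{\sqrt{\log P}}\longrightarrow\mathcal N(0,\sigma^2),\qquad\sigma^2=2\sigma_f^2/\gamma>0.$$

In particular $v(a/b)\to\infty$ in probability. By (7), (3) and Proposition 7, with probability tending to one $K_t(a,b)$ is hyperbolic and has volume $2v(a/b)+O(1)$. This proves Theorem 3. ∎

## References

[Ba1] K. L. Baker, *Surgery descriptions and volumes of Berge knots I: Large volume Berge knots*, arXiv:math/0509054.

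[Ba2] K. L. Baker, *Surgery descriptions and volumes of Berge knots II: Descriptions on the minimally twisted five chain link*, arXiv:math/0509055.

[BV] V. Baladi and B. Vallée, *Euclidean algorithms are Gaussian*, J. Number Theory 110 (2005).

[Be1] J. Berge, *The knots in $D^2\times S^1$ which have nontrivial Dehn surgeries that yield $D^2\times S^1$*, Topology Appl. 38 (1991).

[Be2] J. Berge, *Some knots with surgeries yielding lens spaces*, manuscript, c. 1990.

[BD] S. Bettin and S. Drappeau, *Limit laws for rational continued fractions and value distribution of quantum modular forms*, arXiv:1903.00457.

[BH] M. Björklund and T. Hartnick, *Biharmonic functions on groups and limit theorems for quasimorphisms along random walks*, Geom. Topol. 15 (2011).

[BL] S. Bleiler and R. Litherland, *Lens spaces and Dehn surgery*, Proc. Amer. Math. Soc. 107 (1989).

[Br] J. Brock, *Weil–Petersson translation distance and volumes of mapping tori*, Comm. Anal. Geom. 11 (2003).

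[BB] J. Brock and K. Bromberg, *Inflexibility, Weil–Petersson distance, and volumes of fibered 3-manifolds*, arXiv:1412.0733.

[CF] D. Calegari and K. Fujiwara, *Combable functions, quasimorphisms, and the central limit theorem*, arXiv:0805.1755.

[CR] P. Carrasco and F. Rodriguez-Hertz, *Thermodynamic formalism for quasimorphisms: bounded cohomology and statistics*, arXiv:2504.06054.

[FKP1] D. Futer, E. Kalfagianni and J. Purcell, *Dehn filling, volume, and the Jones polynomial*, J. Differential Geom. 78 (2008).

[FKP2] D. Futer, E. Kalfagianni and J. Purcell, *Cusp areas of Farey manifolds and applications to knot theory*, Int. Math. Res. Not. (2010).

[Ga] D. Gabai, *Surgery on knots in solid tori*, Topology 28 (1989).

[Gr] J. E. Greene, *The lens space realization problem*, Ann. of Math. 177 (2013).

[GF] F. Guéritaud, with an appendix by D. Futer, *On canonical triangulations of once-punctured torus bundles and two-bridge link complements*, Geom. Topol. 10 (2006), 1239–1284.

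[IK] M. Iosifescu and C. Kraaikamp, *Metrical Theory of Continued Fractions*, Kluwer, 2002.

[Sc] M. Scharlemann, *Producing reducible 3-manifolds by surgery on a knot*, Topology 29 (1990).

[Th] W. Thurston, *The Geometry and Topology of Three-Manifolds*, Princeton lecture notes.

[V] G. Viaggi, *Volumes of random 3-manifolds*, arXiv:1905.04935.

[Wu] Y.-Q. Wu, *Cyclic surgery and satellite knots*, Topology Appl. 36 (1990).
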